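\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\qed}{\hfill\blacksquare}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the Fold-Transversal Clifford Group of Constant-Rate Quantum Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fold-transversal gate of a quantum code is a single layer of one- and two-qubit gates that preserves the code space. Codes of length $n$ and (nearly) constant rate whose entire logical Clifford group is generated by such gates were known only with distance $O(\sqrt n)$. In this paper, we construct qubit codes with this property that have constant rate and distance $n^{1-\varepsilon}$, for every $\varepsilon>0$. The codes admit a Heisenberg group over $\FF_3$ as permutation automorphisms, and their distance is amplified by a constant-size ensemble of linear permutations. Every Hadamard, phase or CNOT gate on individual logical qubits takes $O(\log^2 n)$ layers and needs neither ancillas nor measurements.
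\end{abstract}

\section{Introduction}

Transversal and fold-transversal gates \cite{moussa,breuckmann} spread an error on one qubit to at most two qubits. Since they preserve the code, errors can be corrected after each of them. It is therefore desirable to have codes on which these gates generate the full logical Clifford group. Code automorphisms are the main source of such gates \cite{grassl,shyps}.

Tansuwannont, Chan and Takagi \cite{tct} showed that quantum Reed--Muller codes with $k=\Theta(n/\sqrt{\log n})$ logical qubits and distance $d=\sqrt n$ have this property, and asked which other families do. Matsuura \emph{et al.} \cite{matsuura} reached constant rate with stabilizers of low weight. Their codes are hypergraph products and thus have $d=O(\sqrt n)$. A further family with $kd=O(n)$ is given in \cite{holmes}, and many short codes are listed in \cite{albert}. To our knowledge, all known families satisfy $kd=O(n^{3/2})$. It has remained open whether a full set of fold-transversal Clifford gates forces such a polynomial loss against good codes, which have $kd=\Theta(n^2)$.

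Our approach to this question has an analogue in polar coding. Successive cancellation decoding absorbs all triangular affine permutations \cite{aed}. Geiselhart \emph{et al.} \cite{geiselhart} identified the block-triangular structure of the automorphisms of polar codes, and obtained gains from an \emph{ensemble} of affine permutations outside the triangular group: it suffices that one member suits the given error pattern. Our ensemble is part of the code rather than the decoder. An inner code that acts on the cosets of a subspace absorbs a block-triangular group. Among a constant number of linear permutations outside that group, one spreads any given error pattern over many cosets. Linear permutations also normalize a Heisenberg group, so the symmetries that provide the gates survive.

The main contribution of this work is Theorem~3: for every $\varepsilon>0$, there are qubit codes with $k=\Theta(n)$ and $d\ge n^{1-\varepsilon}$ whose fold-transversal gates generate the full logical Clifford group. Hence, no polynomial loss is necessary. We do not reach linear distance. Moreover, the rate is a very small constant depending on $\varepsilon$, and we do not obtain low-weight stabilizers.

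Several ingredients are borrowed. Regrouping symbols to amplify distance is due to \cite{ael}, with a quantum version in \cite{bgg}. Alternating Fourier transforms with such regroupings is due to Indyk \cite{indyk}. Theorem~1 is a robust form of a linear somewhere condenser \cite{bkssw}; Li and Zhong \cite{lizhong} built such condensers from dimension expanders and the polynomial Freiman--Ruzsa theorem. Adding up automorphisms by means of transversal CNOT gates follows \cite{grassl,shyps}.

\section{Preliminaries}

We say that a statement holds for \emph{sufficiently divisible} $m$ if it holds for all positive multiples of some integer that depends only on the constants fixed before. In particular, $m$ may be assumed to be large. We write $[c]=\{1,\dots,c\}$, and $\wt$ denotes the Hamming weight.

\subsection{Quantum Codes and Layers}
A binary linear code $D$ with $D^\perp\subseteq D$ defines a self-dual CSS code with stabilizers $X(u)$ and $Z(u)$, $u\in D^\perp$. Its logical $X$ and $Z$ operators are both indexed by $D/D^\perp$. It has $k=\dim D/D^\perp$ logical qubits, and its distance is the least weight in $D\setminus D^\perp$.

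A \emph{layer} is a product of one- and two-qubit Clifford gates on disjoint qubits that preserves the code space. As in \cite{tct,albert}, different layers may pair the qubits differently. We work modulo Pauli operators and global phases. This loses nothing, because wrong stabilizer signs can be fixed by Pauli gates within the same layer, and logical Pauli operators are layers themselves.

\subsection{Shifts, Modulations and Twists}
Let $\FF_4=\{0,1,\omega,\omega^2\}$, $\bar a=a^2$ and $\Tr a=a+\bar a$. Let $V_m$ be the space of functions $v:\FF_3^m\to\FF_4$ with the Hermitian form $\langle v,v'\rangle=\sum_x v(x)\overline{v'(x)}$. For $a,b\in\FF_3^m$, define
\begin{equation}
(R_av)(x)=v(x-a),\qquad (M_bv)(x)=\omega^{b\cdot x}v(x).
\end{equation}
The operators $\omega^tR_aM_b$ form the \emph{Heisenberg group} $G_m$. We call $a$ the \emph{shift} of such an operator. Conjugation is denoted by $\kappa v=\bar v$.

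\textbf{Definition (Twist):} A \emph{twist} is a unitary $\FF_4$-linear map $T$ of $V_m$ with $TG_mT^{-1}=G_m$.

Twists form a group, which is closed under $T\mapsto\bar T=\kappa T\kappa$. It contains the linear permutations $P_Av=v\circ A^{-1}$ for $A\in\mathrm{GL}_m(\FF_3)$. It also contains the Fourier transform $(Fv)(y)=\sum_x\omega^{x\cdot y}v(x)$, which is unitary since $3=1$ in $\FF_4$. We have $FR_aF^{-1}=M_a$, $FM_bF^{-1}=R_{-b}$, $\bar F=F^{-1}$ and $(F^2v)(x)=v(-x)$. For $v\ne0$, the uncertainty principle \cite{donoho} states
\begin{equation}\label{eq:up}
\wt(v)\,\wt(Fv)\ge 3^m .
\end{equation}
Indeed, the translates of $v$ span a space of dimension $\wt(Fv)$, and the supports of a basis of translates cover $\FF_3^m$.

Let $K\subseteq\FF_3^m$ be a subspace of dimension $u$, and fix an invertible map $A$ that sends $K$ onto the first $u$ coordinates. A twist $T$ of $V_u$ gives the twist
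\begin{equation}
T[K]=(T\otimes I)P_A
\end{equation}
of $V_m$, which applies $T$ on each coset of $K$. The shift of $F[K]R_aM_bF[K]^{-1}$ is a linear function of $(a,b)$ with kernel $K\times K^\perp$. For a set $P\subseteq\FF_3^m$, we write $|P/K|$ for the number of cosets of $K$ that meet $P$.

\subsection{Seed Codes}
\textbf{Definition (Seed Code):} A \emph{seed code} is a binary linear code $B$ of odd length $c$ whose dual is its even-weight subcode. Its $\FF_4$-span is denoted by $B_4$.

Equivalently, $\dim B=(c+1)/2$ and the inner product of any two codewords is the product of their parities. Examples are $\FF_2$ itself and the $[7,4]$ Hamming code. Given seed codes $B$ and $B_1,\dots,B_c$, their \emph{concatenation} consists of all $(b_1,\dots,b_c)$ with $b_j\in B_j$ whose parities form a word of $B$. By the second description, it is again a seed code.

Let $B^{(a)}$ be the $a$-fold concatenation of the Hamming code, with positions $[7]^a$. Its odd words have weight at least $3^a$. The Hamming code has an involutive automorphism whose three fixed positions form the support of a codeword. Applying it in all $a$ digits gives an involutive automorphism $\sigma$ of $B^{(a)}$. Its fixed set $\Phi$ has size $3^a$ and is the support of a codeword $1_\Phi$. No other nonzero codeword $b$ is supported in $\Phi$, since $b$ or $b+1_\Phi$ would be an odd word of weight below $3^a$.

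\subsection{Twisted Codes}
\textbf{Definition (Twisted Code):} A seed code $B$ of length $c$ and twists $T_1,\dots,T_c$ of $V_m$ define the \emph{twisted code}
\begin{equation}
\cC=\bigl\{(T_jv_j)_{j\in[c]}:\ (v_j(x))_{j\in[c]}\in B_4\ \ \forall x\in\FF_3^m\bigr\}.
\end{equation}
The $c$ components of a word $w\in\cC$ are its \emph{shares}, and its \emph{value} is $\lambda(w)=v_1+\dots+v_c\in V_m$. The \emph{distance} of $\cC$ is the least weight of a word with nonzero value.

The code has length $c\,3^m$ and dimension $\frac{c+1}{2}3^m$ over $\FF_4$. The map $\lambda$ is onto, and since the twists are unitary,
\begin{equation}\label{eq:form}
\langle w,w'\rangle=\langle\lambda(w),\lambda(w')\rangle\qquad\text{for } w,w'\in\cC .
\end{equation}

We call a map \emph{monomial} if it permutes the coordinates and applies to each of them a map $a\mapsto\alpha a$ or $a\mapsto\alpha\bar a$ with $\alpha\ne0$. For $g\in G_m$, let $\hat g$ act on share $j$ by $T_jgT_j^{-1}\in G_m$. This map is monomial and satisfies
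\begin{equation}\label{eq:cov}
\hat g\,\cC=\cC,\qquad \lambda(\hat gw)=g\lambda(w).
\end{equation}

Two operations produce new twisted codes.
\begin{enumerate}
\item \emph{Encoding the shares.} Replace share $j$ by an arbitrary word of a twisted code $\cC_j$ that has this share as its value. If $\cC_j$ has twists $T_{j,i}$, we obtain the twisted code with the concatenated seed code and the twists $T_{j,i}T_j$. Values are unchanged.
\item \emph{Extension along a subspace.} Let $\cC'$ be a twisted code over $V_u$ with distance $d'$, and let $\dim K=u$. Replacing each twist $T$ by $T[K]$ gives a twisted code $\cC'[K]$ over $V_m$. Its words consist of one word of $\cC'$ for each coset of $K$, so
\begin{equation}\label{eq:ext}
\wt(w)\ge d'\cdot|\supp\lambda(w)/K|\quad\text{for } w\in\cC'[K].
\end{equation}
\end{enumerate}

\section{Ensembles of Linear Permutations}

The bound \eqref{eq:ext} depends only on the partition into cosets of $K$. In a suitable basis, the affine maps that preserve this partition form a block-triangular group, as in \cite{geiselhart}, and permuting by them gains nothing. We therefore use several images of $K$ under linear maps outside this group.

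Let $m\ge4$ be even. Viewing $\FF_3^m$ as a plane over $\FF_{3^{m/2}}$ and choosing seven lines, we fix pairwise complementary subspaces $K_1,\dots,K_7$ of dimension $m/2$. A set $P$ meets at least $|P|^{1/2}$ cosets of $K_1$ or of $K_2$. We need to gain a little over this bound, even if most members of the ensemble are unavailable.

\textbf{Definition (Rich Set):} A set $R\subseteq[q]\times[7]$ is \emph{$r$-rich} if at least $r$ values of $j$ each occur in at least three pairs $(j,i)\in R$.

\textbf{Theorem 1 (Ensembles):} For every $0<\delta<1/2$, there are $\eta\in(0,\delta]$ and an integer $r$ with the following property. For every $q\ge r$ and sufficiently divisible $m$, there are $A_1,\dots,A_q\in\mathrm{GL}_m(\FF_3)$ such that the subspaces $K_{j,i}=A_jK_i$ satisfy
\begin{equation}\label{eq:gain}
\max_{(j,i)\in R}|P/K_{j,i}|\ge 3^{(\theta+\eta)m/2}
\end{equation}
for all $r$-rich sets $R$, all $\theta\in[\delta,1-\delta]$ and all $P\subseteq\FF_3^m$ with $|P|\ge3^{\theta m}$.

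\textit{Proof:} See the Appendix.

A first consequence is an uncertainty principle for a constant number of partial Fourier transforms.

\textbf{Corollary:} For every $0<\varepsilon<1$, there is an $f$ such that, for sufficiently divisible $m$, there are subspaces $U_1,\dots,U_f$ of $\FF_3^m$ with
\begin{equation}\label{eq:cor}
\max_{j\in[f]}\ \wt(F[U_j]v)\ge3^{(1-\varepsilon)m}\qquad\text{for all } v\in V_m\setminus\{0\}.
\end{equation}

\textit{Proof:} Let $\delta=\varepsilon/3$ and $t=\lceil1/\eta\rceil$. Apply Theorem~1 $t$ times with $q=r$ and $R=[r]\times[7]$, each time to the image of $P$ in the previous quotient space. Each application halves the dimension and replaces $\theta$ by $\min\{\theta+\eta,1-\delta\}$. With $N=(7r)^t$, we obtain:

\begin{itemize}
\item[($*$)] For sufficiently divisible $m$, there are $N$ subspaces of codimension $m/2^t$ such that every set of at least $3^{\delta m}$ points meets at least $3^{(1-\delta)m/2^t}$ cosets of one of them.
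\end{itemize}

Let $\cU_0=\{\FF_3^m\}$, and let $\cU_{s+1}$ consist of the subspaces given by ($*$) inside the members of $\cU_s$. The members of $\cU_s$ have dimension $m_s=(1-2^{-t})^sm$. We stop at the first $s^*$ with $m_{s^*}\le\delta m$, which does not depend on $m$. Let $U_1,\dots,U_f$ be all members of $\cU_0,\dots,\cU_{s^*}$.

Let $P=\supp v$, and suppose that some $U\in\cU_s$ satisfies
\begin{equation}\label{eq:ind}
|P/U|\ge(2N)^{-s}\,3^{(1-\delta)(m-m_s)} .
\end{equation}
This is true for $s=0$. Call a coset of $U$ that meets $P$ \emph{light} if it contains at most $3^{\delta m}$ points of $P$, and \emph{heavy} otherwise. Assume that most of these cosets are heavy, which is impossible for $s=s^*$. Then ($*$) applies within each heavy coset, and one of the $N$ subspaces works for at least a fraction $1/N$ of them. This subspace satisfies \eqref{eq:ind} for $s+1$.

Hence, for some $s\le s^*$ and $U\in\cU_s$, \eqref{eq:ind} holds and at least half of the cosets meeting $P$ are light. By \eqref{eq:up}, each light coset contributes at least $3^{m_s-\delta m}$ to $\wt(F[U]v)$. The total is at least $\frac12(2N)^{-s^*}3^{(1-2\delta)m}$, which exceeds $3^{(1-\varepsilon)m}$ for large $m$. $\qed$

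\section{The Distance of Twisted Codes}

We start from a small polynomial distance, amplify it with Theorem~1, and finally add a symmetry under conjugation.

\textbf{Definition (Attainable Exponent):} A number $\alpha$ is \emph{attainable} if there is a $c$ such that, for sufficiently divisible $m$, some twisted code over $V_m$ has at most $c$ shares and distance at least $3^{\alpha m}$.

\textbf{Lemma 1:} The exponent $1/13$ is attainable.

\textit{Proof:} Take the Hamming code as seed code and $T_j=F[K_j]$. Let $(T_jv_j)_j$ be a nonzero word of weight $s_0$. Every position of the Hamming code lies in a parity check of weight four. After renumbering, we thus have a relation
\begin{equation}\label{eq:rel}
v_1+\dots+v_t=0,\quad v_1\ne0,\quad \wt(T_jv_j)\le s\ \ \forall j\le t,
\end{equation}
with $t=4$ and $s=s_0$. We claim that, if $t\ge2$ and $s^3<3^m$, a relation \eqref{eq:rel} yields another one with parameters $t-1$ and $2s^2$.

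Consider the operators $g=R_aM_b$ with $(a,b)\in K_t\times K_t^\perp$. The operators $T_tgT_t^{-1}$ are diagonal. The shifts of the operators $T_1gT_1^{-1}$ run through all of $\FF_3^m$, because $K_t\times K_t^\perp$ is complementary to $K_1\times K_1^\perp$. We can therefore choose $g_0,\dots,g_s$ one after the other such that the vectors $T_1g_iv_1$ have disjoint supports: each earlier choice excludes at most $s^2$ shifts.

The $s+1$ vectors $T_tg_iv_t$ are all supported in $\supp(T_tv_t)$. Hence, some nontrivial linear combination $L$ of $g_0,\dots,g_s$ satisfies $Lv_t=0$. The disjoint supports ensure $Lv_1\ne0$. Finally, $\wt(T_jLv_j)\le(s+1)s\le2s^2$ for all $j$, as each $T_jg_iT_j^{-1}$ is monomial. Applying $L$ to \eqref{eq:rel} proves the claim.

If $(8s_0^4)^3<3^m$, the claim can be applied three times and gives a relation with $t=1$, which is absurd. So $512s_0^{12}\ge3^m$, and $s_0\ge3^{m/13}$ for large $m$. $\qed$

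\textbf{Lemma 2:} Let $0<\delta\le1/30$, and let $\eta$ be as in Theorem~1. If $\alpha\in[1/13,1-\delta]$ is attainable, then so is $\alpha+\eta/4$.

\textit{Proof:} Let $\cC$ and $\cC'$ attain $\alpha$ over $V_m$ and $V_{m/2}$, respectively, with at most $c$ shares each. Take $r$ from Theorem~1, choose $a$ with $3^a\ge r$, and let $q=7^a$. We index the positions of $B^{(a+1)}$ by $(j,i)\in[q]\times[7]$, where $i$ is the position within an innermost Hamming code. An odd word has at least $3^a$ odd inner words, so its support is $r$-rich. The support of a word of $B_4^{(a+1)}$ with nonzero sum contains the support of an odd binary word, and is thus $r$-rich as well.

The new code has three stages:
\begin{enumerate}
\item Start with $\cC$.
\item Encode each share with the twisted code that has seed code $B^{(a+1)}$ and identity twists.
\item Encode each resulting share with index $(j,i)$ with $\cC'[K_{j,i}]$.
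\end{enumerate}
It has at most $7qc^2$ shares.

Consider a word with nonzero value. Some share $v$ of the first stage has weight at least $3^{\alpha m}/c$. Let $v_{j,i}$ be its shares in the second stage. For each $x\in\supp v$, the set $\{(j,i):v_{j,i}(x)\ne0\}$ is $r$-rich. It equals one and the same set $R$ for all $x$ in some subset $P\subseteq\supp v$ with
\begin{equation}
|P|\ge 2^{-7q}\,3^{\alpha m}/c\ge3^{\theta m},\qquad\theta=\alpha-\eta/2,
\end{equation}
provided that $m$ is large. Note that $\theta\in[\delta,1-\delta]$ and that $P\subseteq\supp v_{j,i}$ for all $(j,i)\in R$. By \eqref{eq:gain} and \eqref{eq:ext}, the encoding of one of these $v_{j,i}$ has weight at least
\begin{equation}
3^{\alpha m/2}\cdot3^{(\theta+\eta)m/2}=3^{(\alpha+\eta/4)m}.
\end{equation}
This proves the lemma. $\qed$

The group $G_m$ acts $\FF_4$-linearly. To address individual qubits, we also need $\kappa$ as a symmetry.

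\textbf{Theorem 2 (Symmetric Twisted Codes):} For every $0<\varepsilon<1$, there is a $c$ such that the following holds for sufficiently divisible $m$. There are a twisted code $\cC$ over $V_m$ with at most $c$ shares and distance at least $3^{(1-\varepsilon)m}$, and a monomial involution $\tau$ with
\begin{equation}\label{eq:tau}
\tau\cC=\cC,\qquad\lambda(\tau w)=\kappa\lambda(w).
\end{equation}

\textit{Proof:} Let $\delta=\min\{\varepsilon,1/30\}$. By Lemma~1 and finitely many applications of Lemma~2, the exponent $1-\varepsilon$ is attainable. Let $\cC_0$ be a code that attains it. Its conjugate $\bar\cC_0$ is the twisted code with the conjugate twists, and has the same distance.

Take the subspaces of the Corollary and choose $a$ with $3^a\ge f$. Repeating some of them, we index them as $U_j$ with $j\in\Phi$, the fixed set of the involution $\sigma$ of $B^{(a)}$. Start with the twisted code that has seed code $B^{(a)}$ and identity twists, and encode its shares $v_j$ as follows:
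\begin{itemize}
\item For each pair $j\ne\sigma(j)$, encode one of the two shares with $\cC_0$ and the other one with $\bar\cC_0$.
\item For $j\in\Phi$, replace $v_j$ by $F[U_j]v_j$. This is an encoding with the seed code $\FF_2$.
\end{itemize}
Let $\cC$ be the resulting code, and consider a word with value $v\ne0$. If $v_j\ne0$ for some $j\notin\Phi$, the encoding of $v_j$ alone has weight at least $3^{(1-\varepsilon)m}$. Otherwise, all words $(v_j(x))_j$ are supported in $\Phi$ and are therefore constant on $\Phi$. Since $|\Phi|$ is odd, $v_j=v$ for all $j\in\Phi$, and the same bound follows from \eqref{eq:cor}.

Let $\tau$ swap and conjugate the two encodings in each pair, and let it act on share $j\in\Phi$ by
\begin{equation}
F[U_j]\,\kappa\,F[U_j]^{-1}=(F^2\otimes I)\,\kappa .
\end{equation}
Since $F^2$ is the permutation $x\mapsto-x$, the map $\tau$ is a monomial involution. It replaces $(v_j)_j$ by $(\bar v_{\sigma(j)})_j$, which proves \eqref{eq:tau}. $\qed$

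\subsection{A Limit of the Construction}
Twisted codes with a bounded number $c$ of shares cannot have linear distance. To see this, let $t=\lfloor m/c\rfloor$, and let $L_j$ be the $m$-dimensional space of all $(a,b)$ for which $T_jR_aM_bT_j^{-1}$ is diagonal. Commuting with a given operator is one linear condition on $(a,b)$. We can thus successively choose $t$-dimensional subspaces of $L_1,\dots,L_c$ whose operators all commute. These operators have order dividing $3$, so they have a common eigenvector $v\in V_m$. Each $T_jv$ is then supported on an affine subspace of codimension $t$. Every seed code contains the all-one word, so $(T_jv)_j$ is a codeword with value $v$ and weight at most $c\,3^{m-t}$.

\section{Twisted Codes under Fold-Transversal Gates}

We now convert the code $\cC$ of Theorem~2 into a qubit code. Let it have $c$ shares and length $N=c\,3^m$. We replace each symbol by four bits indexed by $z\in\FF_4$, i.e., we concatenate with the $[[4,2,2]]$ code:
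\begin{equation}
D=\bigl\{(\Tr(w_pz)+t_p)_{p\in[N],\,z\in\FF_4}:\ w\in\cC,\ t\in\FF_2^N\bigr\}.
\end{equation}
A word of $D$ determines $w$ and has weight at least $\wt(w)$. We call $\lambda(w)$ its value.

The sum $\sum_z(\Tr(az)+t)(\Tr(a'z)+t')$ equals $1$ exactly if $a$ and $a'$ are distinct and nonzero, so it equals $\Tr(a\bar a')$. By \eqref{eq:form}, the inner product of two words of $D$ with values $v$ and $v'$ is therefore $\Tr\langle v,v'\rangle$. We have $\dim D=2N+3^m$. The words of value zero are orthogonal to $D$ and form a space of dimension $2N-3^m$, so they are exactly $D^\perp$. Thus, $D$ defines a self-dual CSS code with $D/D^\perp\cong V_m$ and parameters
\begin{equation}\label{eq:params}
[[\,4c\,3^m,\ 2\cdot3^m,\ \ge3^{(1-\varepsilon)m}\,]].
\end{equation}

Applying $a\mapsto\alpha a$ or $a\mapsto\alpha\bar a$ to a symbol amounts to permuting its four bits by $z\mapsto\alpha^{-1}z$ or $z\mapsto\alpha^{-1}\bar z$. Monomial automorphisms of $\cC$ therefore lift homomorphically to permutation automorphisms of $D$. By \eqref{eq:cov} and \eqref{eq:tau}, every element of the group $\Gamma$ generated by $G_m$ and $\kappa$ is induced on $V_m$ by a permutation automorphism of $D$. In particular, $\kappa$ is induced by an involution, which we again call $\tau$.

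\textbf{Theorem 3 (Full Clifford Group):} For every $0<\varepsilon<1$, there are $\rho>0$ and an infinite family of self-dual CSS codes on qubits with
\begin{equation}
k\ge\rho n,\qquad d\ge n^{1-\varepsilon},
\end{equation}
on which every logical $H$, $S$ and CNOT gate, acting on any chosen logical qubits, is a product of $O(\log^2n)$ layers. In particular, the layers generate the full logical Clifford group.

\textit{Proof:} Take three copies of the code \eqref{eq:params}, constructed with $\varepsilon/2$ in place of $\varepsilon$. Then $n=12c\,3^m$ and $k=6\cdot3^m$ with $c$ bounded, and $d\ge n^{1-\varepsilon}$ for large $m$.

Let $e_a$ run through the $\FF_2$-basis of $V_m$ formed by $\omega1_x$ and $\omega^21_x$, where $1_x$ is the indicator function of $x\in\FF_3^m$. We have $\Tr\langle e_a,\kappa e_b\rangle=1$ if and only if $a=b$. In each copy, we may thus define logical qubit $a$ by the operators $X(e_a)$ and $Z(\kappa e_a)$.

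\emph{CNOT gates.} For an $\FF_2$-linear map $A$ of $V_m$ and copies $i\ne j$, let $E_{ij}(A)$ be the logical CNOT circuit that maps $X_i(v)$ to $X_i(v)X_j(Av)$. Let $\pi$ be a permutation automorphism of $D$ that induces $g\in\Gamma$. Apply a CNOT gate from each qubit $p$ of copy $i$ to qubit $\pi(p)$ of copy $j$. This preserves the stabilizer group, so it is a layer, and it implements $E_{ij}(g)$. For distinct $i,j,l$, we have
\begin{align}
E_{ij}(A+A')&=E_{ij}(A)E_{ij}(A'),\\
E_{il}(A'A)&=\bigl(E_{ij}(A)E_{jl}(A')\bigr)^2 .\label{eq:comm}
\end{align}
Suppose that $A$ is a product of $t$ factors, each a sum of at most three elements of $\Gamma$. Splitting the product in half recursively by \eqref{eq:comm} implements $E_{ij}(A)$ with $O(t^2)$ layers.

The projection onto the coordinate $x$ is
\begin{equation}
\Pi_x=\prod_{s=1}^m\bigl(I+\omega^{-x_s}M_s+\omega^{-2x_s}M_s^2\bigr),
\end{equation}
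where $M_s$ is the modulation by the $s$-th unit vector. Every $\FF_2$-linear map of $\FF_4$ has the form $a\mapsto\alpha a+\alpha'\bar a$. Hence, the map that sends $e_a$ to $e_b$ and all other basis vectors to zero can be written as $(\alpha I+\alpha'\kappa)R_{y-x}\Pi_x$, with $t=m+2$ factors. A CNOT gate between any two logical qubits in different copies thus takes $O(m^2)$ layers. Within one copy, it is a product of four such gates.

\emph{Phase gates.} In one copy, apply CZ to every pair of qubits exchanged by $\tau$, and $S$ to every qubit fixed by $\tau$. Up to phases, this maps $X(u)$ to $X(u)Z(\tau u)$ and fixes $Z(u)$, so it is a layer. It maps $X(e_a)$ to $X(e_a)Z(\kappa e_a)$, i.e., it applies $S$ to all logical qubits of the copy.

Let $b$ be a logical qubit of this copy and $a$ one of another copy. The commutator of this layer with the CNOT gate from $a$ to $b$ is $S_a\mathrm{CZ}_{ab}$. For any third qubit $b'$, the commutator of $S_a\mathrm{CZ}_{ab}$ with the CNOT gate from $b'$ to $b$ is $\mathrm{CZ}_{ab'}$. Choosing $b'$ in the same copy as $b$ and exchanging their roles gives $\mathrm{CZ}_{ab}$, and hence $S_a$.

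\emph{Hadamard gates.} Applying $H$ to all qubits is a layer. It applies $H$ to all logical qubits and swaps the qubits $a$ and $a'$ with $e_{a'}=\kappa e_a$. Conjugating $S_{a'}$ by this layer gives $H_aS_aH_a$, and $H_a=S_a(H_aS_aH_a)S_a$ up to a phase.

Each $S_a$ and $H_a$ uses a constant number of logical CNOT gates and further layers. Since $m=O(\log n)$, the theorem follows. $\qed$

The last steps parallel the generation of a block group from triangular maps and permutations in \cite{geiselhart}. The CNOT and phase gates generate a block-triangular subgroup of the symplectic group, and a single layer outside it completes the group. Table~\ref{tab:cmp} compares the resulting parameters with the earlier families of (nearly) constant rate.

\begin{table}[t]
\centering
\begin{tabular}{l|cc}
Family & $k$ & $d$\\\hline
Quantum Reed--Muller \cite{tct} & $\Theta(n/\sqrt{\log n})$ & $\sqrt n$\\
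Hypergraph product \cite{matsuura} & $\Theta(n)$ & $O(\sqrt n)$\\
Theorem 3 & $\Theta(n)$ & $\ge n^{1-\varepsilon}$
\end{tabular}
\caption{Qubit codes whose full logical Clifford group is generated by transversal and fold-transversal gates. The codes of \cite{matsuura} also have low-weight stabilizers.}
\label{tab:cmp}
\end{table}

\section{Conclusion}
We have shown that a full set of fold-transversal Clifford gates is compatible with constant rate and distance $n^{1-\varepsilon}$, so that the exponents of both $k$ and $d$ can be arbitrarily close to those of good codes. A constant number of random linear permutations supplies the distance, and the Heisenberg group that they normalize supplies the gates. Whether linear distance is possible at constant rate remains open. By Section~IV-A, it would require a different construction.

\appendix[Proof of Theorem 1]

We use three results on nonempty subsets $A,B$ of a vector space of finite dimension over $\FF_3$. Here, $L\ge2$, and all implied constants are absolute.
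\begin{enumerate}
\item \emph{Balog--Szemer\'edi--Gowers} \cite[Thm.~2.29]{taovu}: Let $Q\subseteq A\times B$ have at least $|A||B|/L$ elements and at most $L\sqrt{|A||B|}$ distinct sums $x+y$, $(x,y)\in Q$. Then there are $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge L^{-O(1)}|A|$, $|B'|\ge L^{-O(1)}|B|$ and $|A'+B'|\le L^{O(1)}\sqrt{|A||B|}$.
\item \emph{Pl\"unnecke} \cite[Sec.~6.5]{taovu}: If $|A+B|\le L|B|$, then $|A+A|\le L^2|B|$.
\item \emph{Polynomial Freiman--Ruzsa} \cite{ggmt}: If $|A+A|\le L|A|$, then $A$ is covered by $L^{O(1)}$ cosets of a subspace of size at most $|A|$.
\end{enumerate}

The proof has three steps. A set that violates \eqref{eq:gain} is close to a subspace, random linear maps spread all subspaces, and these two facts contradict each other.

\emph{Step 1: Reduction to subspaces.} We claim that there is an absolute constant $C$ with the following property. Let $\Lambda\ge2$, and let $P\ne\emptyset$ satisfy $|P/K|\le\Lambda\sqrt{|P|}$ for three pairwise complementary subspaces $K$. Then there are a subspace $U$ and a point $z$ with
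\begin{equation}\label{eq:struct}
|U|\le\Lambda^C|P|,\qquad|P\cap(z+U)|\ge\Lambda^{-C}|P| .
\end{equation}

Choose coordinates $(x,y)\in\FF_3^{m/2}\times\FF_3^{m/2}$ in which the three subspaces are $x=0$, $y=0$ and $x+y=0$. Let $p=\sqrt{|P|}$. On $P$, each of $x$, $y$ and $x+y$ takes at most $\Lambda p$ values. Let $B$ be the set of values of $y$, and $\Sigma$ the set of values of $x+y$.

Let $A$ be the set of all $x$ that occur in at least $p/(2\Lambda)$ points of $P$. The set $Q$ of points of $P$ with $x\in A$ has size at least $p^2/2$. Thus, $|A|$ and $|B|$ lie between $p/(2\Lambda)$ and $\Lambda p$. Results 1) and 2) give a set $A'\subseteq A$ with $|A'|\ge\Lambda^{-O(1)}p$ and $|A'+A'|\le\Lambda^{O(1)}|A'|$. By 3), there are a subspace $U_0$ with $|U_0|\le\Lambda p$ and a subset $A''\subseteq A'$ of size at least $\Lambda^{-O(1)}p$ that lies in one coset of $U_0$.

Let $Q'$ be the set of points of $P$ with $x\in A''$. By the definition of $A$, we have $|Q'|\ge\Lambda^{-O(1)}p^2$. Call $y$ \emph{popular} if it occurs in at least $|Q'|/(2|B|)\ge\Lambda^{-O(1)}p$ points of $Q'$. At least half of the points of $Q'$ have a popular $y$. For such a $y$, the coset $y+A''+U_0$ of $U_0$ contains at least $\Lambda^{-O(1)}p$ elements of $\Sigma$. Since $|\Sigma|\le\Lambda p$, the popular $y$ lie in at most $\Lambda^{O(1)}$ cosets of $U_0$. Hence, some coset of $U=U_0\times U_0$ contains at least $\Lambda^{-O(1)}p^2$ points of $P$. As $|U|\le\Lambda^2p^2$, this proves \eqref{eq:struct}.

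\emph{Step 2: Choice of the ensemble.} Set
\begin{equation}
\gamma=\frac\delta4,\qquad r=\Bigl\lceil\frac2{\gamma^2}\Bigr\rceil,\qquad\eta=\frac{\delta}{8C+8},
\end{equation}
and choose $A_1,\dots,A_q$ independently and uniformly at random. For a subspace $U$ of dimension $u$, let $t=\lceil\max\{0,u-m/2\}+\gamma m\rceil$. Call $j$ \emph{bad} for $U$ if $\dim(U\cap K_{j,i})\ge t$ for some $i$.

The space $U$ has at most $2\cdot3^{t(u-t)}$ subspaces of dimension $t$. Each of them lies in the uniformly distributed subspace $K_{j,i}$ with probability at most $3^{-tm/2}$. So $j$ is bad with probability at most
\begin{equation}
14\cdot3^{-t(m/2-u+t)}\le14\cdot3^{-\gamma^2m^2},
\end{equation}
independently for different $j$. There are at most $3^{m^2}$ subspaces $U$. The probability that one of them has $r$ bad indices is thus at most $3^{m^2}(14q)^r3^{-r\gamma^2m^2}\le(14q)^r3^{-m^2}$, which tends to zero. We fix $A_1,\dots,A_q$ such that every $U$ has fewer than $r$ bad indices.

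\emph{Step 3: Conclusion.} Passing to a subset, we may assume $|P|=\lceil3^{\theta m}\rceil$. Suppose that \eqref{eq:gain} fails for an $r$-rich set $R$. Then $|P/K_{j,i}|\le\Lambda\sqrt{|P|}$ for all $(j,i)\in R$, where $\Lambda=3^{\eta m/2}\ge2$ for large $m$. The set $R$ contains three pairs with the same $j$, and their subspaces are pairwise complementary. Step~1 gives a subspace $U$ that satisfies \eqref{eq:struct}. In particular, its dimension is $u\ge\theta m-C\eta m/2$.

Since at least $r$ values of $j$ occur in $R$, there is a pair $(j,i)\in R$ such that $j$ is not bad for $U$. A coset of $K_{j,i}$ contains at most $|U\cap K_{j,i}|$ points of $z+U$. Therefore,
\begin{align}
|P/K_{j,i}|&\ge\frac{\Lambda^{-C}|P|}{|U\cap K_{j,i}|}\ge\frac{\Lambda^{-2C}|U|}{|U\cap K_{j,i}|}\nonumber\\
&\ge\Lambda^{-2C}\,3^{\min\{u,m/2\}-\gamma m}\nonumber\\
&\ge3^{(\min\{\theta,1/2\}-\gamma-3C\eta/2)m}.
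\end{align}
We have $\min\{\theta,1/2\}\ge(\theta+\delta)/2$ and $(3C+1)\eta/2\le\delta/4$. The last exponent is thus at least $(\theta+\eta)m/2$, which contradicts the failure of \eqref{eq:gain}. $\qed$

\end{document}
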